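\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\val}{val}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\w}{\bm{w}}
\newcommand{\one}{\bm{1}}
\newcommand{\ind}[1]{\mathbb{I}[#1]}

\begin{document}
\title{Optimal Approximation Ratios for Zero Sum Games with Submodular Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a submodular best response game, one player picks an independent set of a matroid and the other picks one of exponentially many submodular objectives. Wilder showed that an oracle for best responses to independent distributions yields a $(1-1/e)^2$-approximate maximin strategy, up to an additive error, in pseudopolynomial time. We determine the best ratio that this oracle allows. For monotone objectives we obtain $1-1/e$ in polynomial time, with no error term. Under a budget of $k$ items the optimal ratio is $\rho_k=(1-e^{-t_k})/t_k$, where $t_k$ is the largest root of $t=1-e^{-kt}$, and we approach it in polynomial time. Without monotonicity the optimal ratio is $2\sqrt3-3$. In that case our algorithm rests on inequalities of Aggarwal and Du, and its polynomial-time version achieves $0.4633$. If the oracle is only $\alpha$-approximate, each optimal ratio is divided by exactly $\alpha$. The matching impossibility results hold even with unlimited computation and unlimited oracle calls.
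\end{abstract}

\section{Introduction}

Many decisions with diminishing returns are made in the face of an adversary. The decision maker chooses a set of items, possibly at random, and the adversary chooses the submodular function by which that set is scored. This paper asks how well the decision maker can do when both players have too many options to list.

The network security game of \citet{tsai2010} is a typical case. A defender guards $k$ edges of a graph, and an attacker chooses a route to a target. Finding the best route against an arbitrary randomized defense is NP-hard. Against a defense that guards edges \emph{independently}, it is a shortest path problem. \citet{wilder2018} built a general framework on this observation. He defined submodular best response (SBR) games and assumed only an oracle for the adversary's best response to independent distributions (a BRI). His EQUATOR algorithm guarantees $(1-1/e)^2\OPT-\epsilon$ for monotone objectives, in time that depends polynomially on the size of the payoffs. He reached the factor $1-1/e$ only with a stronger oracle, and he left the case of approximate oracles open.

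We find the exact power of a BRI, and of its $\alpha$-approximate version. The table lists the optimal ratios, each understood as a supremum.

\begin{center}
\begin{tabular}{llll}
\hline
Objectives & Constraint & \citet{wilder2018}, $\alpha=1$ & Optimal ratio\\
\hline
monotone & any matroid & $(1-1/e)^2\approx0.400$ & $(1-1/e)/\alpha\approx0.632/\alpha$\\
monotone & at most $k$ items & $(1-1/e)^2\approx0.400$ & $\rho_k/\alpha$\\
nonnegative & any matroid & not covered & $(2\sqrt3-3)/\alpha\approx0.464/\alpha$\\
\hline
\end{tabular}
\end{center}

Here $t_k$ is the largest root of $t=1-e^{-kt}$, which is the survival probability of a branching process with Poisson($k$) offspring, and
\begin{align}\label{eq:rho}
\rho_k=\frac{1-e^{-t_k}}{t_k}\quad(k\ge2),\qquad \rho_1=1.
\end{align}
Thus $\rho_2\approx0.689$, $\rho_3\approx0.648$, and $\rho_k=1-1/e+(1-2/e+o(1))e^{-k}$.

Our contributions are as follows. First, for monotone games we give a polynomial-time algorithm with ratio $(1-1/e)/\alpha$ and no loss of $\epsilon$ (Theorem~\ref{thm:main}). Its $O(n\log n)$ oracle calls, for $n$ items, are optimal up to the logarithm. Second, we go beyond $1-1/e$ for every budget $k$, reaching $(1-\epsilon)\rho_k/\alpha$ (Theorem~\ref{thm:card}). Third, we extend the algorithm to non-monotone objectives (Theorem~\ref{thm:nonmon}). In this case the number of oracle calls is nearly linear, but we prove a polynomial running time only for the ratio $0.4633/\alpha$. Fourth, we show that no algorithm can improve any of the three optimal ratios, whatever resources it has (Theorem~\ref{thm:lower}).

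\section{Problem description}

\textbf{Formulation: } Let $X$ be a set of $n$ items and $\cI$ the independent sets of a matroid of rank $k\ge1$ on $X$. We delete loops, so every singleton is in $\cI$. A \emph{cardinality constraint} is the case $\cI=\{S:|S|\le k\}$. Let $\cF$ be a finite family of nonnegative submodular functions on $X$, of any size. We call an objective \emph{monotone} if it is nondecreasing and $f(\emptyset)=0$, and we call the game monotone if all its objectives are. A mixed strategy is a distribution $q$ on $\cI$, and we write
\begin{align*}
\val(q)=\min_{f\in\cF}\E_{S\sim q}[f(S)],\qquad \OPT=\max_q\val(q).
\end{align*}
Our algorithms return a vector in $\mathbb R^n$ from which $q$ can be sampled in polynomial time.

\textbf{Best response oracles: } For $\x\in[0,1]^n$, the notation $R\sim\x$ means that $R$ contains each item $j$ independently with probability $x_j$. Put
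\begin{align*}
F_f(\x)=\E_{R\sim\x}[f(R)],\qquad G(\x)=\min_{f\in\cF}F_f(\x).
\end{align*}
For $\alpha\ge1$, an \emph{$\alpha$-BRI} takes $\x$ and returns some $f\in\cF$ with $F_f(\x)\le\alpha G(\x)$. The case $\alpha=1$ is Wilder's oracle. An algorithm can evaluate any function that has been returned, and it has no other access to $\cF$. Our algorithms do not need to know $\alpha$.

\textbf{Running time: } We count real arithmetic operations (including $\exp$ and $\ln$), random draws, independence tests, function evaluations and BRI calls. None of our bounds depends on $|\cF|$ or on the size of the payoffs.

\section{Previous work}

We begin with monotone objectives. When $\cF$ is listed explicitly, no-regret methods give $1-1/e-\epsilon$ \citep{krause2011,chen2017}, and \citet{kawase2019} do so in polynomial time. For an implicit family, \citet{wilder2018} loses one factor of $1-1/e$ in restricting to independent distributions and another in optimizing over them. He avoids the first loss by assuming best responses to \emph{mixtures} of independent distributions. \citet{staib2019} use the same two-step analysis for distributionally robust problems. \citet{hellerstein2019} allow approximate best responses when one player has few pure strategies.

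The closest algorithmic work is the approximate-or-separate method of \citet{buchbinder2025}. It builds on \citet{gupta2020} and on the Poisson process of \citet{vondrak2007}. It maximizes a monotone submodular function by cutting planes, with ratio $1-1/e-\epsilon$. Our algorithm follows this method. Feeding it the answers of a BRI already leads to $(1-1/e-\epsilon)/\alpha$, although we have not seen this consequence stated. The additions here are the removal of $\epsilon$, the ratio $\rho_k$, and the impossibility results. For a single objective, the ratio $1-1/e$ without $\epsilon$ is due to \citet{calinescu2011}.

For non-monotone objectives, \citet{aggarwaldu2026} show that $2\sqrt3-3$ is the best coefficient for maps that shrink the marginals without looking at the objective. They also give an efficiently computable comparison with coefficient above $0.4633$. We use both results (Fact~\ref{fact:ad}). A later version of their preprint announces a $(2\sqrt3-3)$-approximation for a single objective, which we do not rely on.

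Known hardness results concern one objective and limited resources. The threshold is $1-1/e$ in the monotone case \citep{nemhauser1978,feige1998}. In the non-monotone case, the strongest bounds we know of are $8/17$ \citep{feldman2026} and about $0.4704$ \citep{aggarwallu2026}. Theorem~\ref{thm:lower} is of a different kind, since it bounds the information that a BRI can provide. Its non-monotone instance reuses the gadgets of \citet{feldman2026}, as separate objectives instead of as a sum.

\section{Preliminaries}

\textbf{Multilinear extension: } The function $F_f$ is concave along every nonnegative direction \citep{calinescu2011}. We write $f(j\mid R)=f(R\cup\{j\})-f(R)$ and $f(j)=f(\{j\})$. Let $\one_S$ be the indicator vector of $S$, and let $\cP$ be the convex hull of $\{\one_S:S\in\cI\}$. Separation over $\cP$ and decomposition of its points into vertices take polynomial time \citep{cunningham1984}.

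\textbf{Majorants: } A \emph{majorant} of $f$ is an affine function $L$ with $L(\one_S)\ge f(S)$ for every $S\subseteq X$. If $f$ is monotone, then for every $R\subseteq X$,
\begin{align*}
L_{f,R}(\z)=f(R)+\sum_j z_j f(j\mid R)
\end{align*}
is a majorant, because $f(S)\le f(R\cup S)\le f(R)+\sum_{j\in S}f(j\mid R)$. Since $\E_{R\sim\x}[f(j\mid R)]=(1-x_j)\partial_jF_f(\x)$, we have
\begin{align}\label{eq:mean}
\E_{R\sim\x}[L_{f,R}(\y)]=F_f(\x)+\sum_j y_j(1-x_j)\,\partial_jF_f(\x).
\end{align}

\textbf{Swap rounding: } Given $\x\in\cP$, swap rounding \citep{chekuri2010} draws $S\in\cI$ in polynomial time. It does not look at the objective, and $\E[f(S)]\ge F_f(\x)$ for every submodular $f$, monotone or not.

\textbf{Cutting planes: } We use the method of \citet{vaidya1996} in the following form. Given $r\in(0,1)$, it proposes $T=O(n\log(n/r))$ points $\y^1,\dots,\y^T$ in turn, and after each one it receives a nonzero vector $\w^i$. At the end, the set of $\z\in[0,1]^n$ with $\langle\w^i,\z-\y^i\rangle\ge0$ for all $i$ contains no ball of radius $r$. The running time is polynomial in $n$ and $\log(1/r)$.

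\section{Algorithm for SBR games}

A majorant of any $f\in\cF$ is at least $\OPT$ at the marginals of an optimal strategy, however correlated that strategy is. So a majorant that is small at our current marginals tells us in which direction to move. This compares us with the true optimum in one step, and the factor $1-1/e$ is paid only once.

\subsection{Searching the marginal space}

Fix $\epsilon\in(0,1/4]$ and let $\cP_\epsilon=\{\y\in\cP:y_j\ge\epsilon/n\text{ for all }j\}$. A \emph{scheme of ratio $c$} for a class of objectives consists of a scale $\sigma>0$ and, for each $\y\in\cP_\epsilon$, a query point $\x(\y)$ and a mixed strategy $q_{\y}$. It must satisfy two conditions for every $f$ in the class.
\begin{itemize}
\item[(R)] \emph{Rounding.} $\sigma\E_{S\sim q_{\y}}[f(S)]\ge F_f(\x(\y))$.
\item[(M)] \emph{Majorant.} Given $f$, $\y$ and $\delta'>0$, a procedure returns an affine function $L$. With probability at least $1-\delta'$, it is a majorant of $f$ and $c\,\sigma L(\y)\le(1+\epsilon)F_f(\x(\y))$.
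\end{itemize}
Algorithm~\ref{alg:main} turns any scheme into a strategy for the game.

\begin{algorithm}
\caption{Cutting planes with a BRI}\label{alg:main}
\begin{algorithmic}[1]
\State Start the cutting plane method with $r=\epsilon/(2n)$; let $T$ be its number of steps
\For{each proposed point $\y$}
\If{$\y\notin\cP_\epsilon$}
\State Answer with a nonzero $\w$ such that $\langle\w,\z-\y\rangle\ge0$ for all $\z\in\cP_\epsilon$
\Else
\State $f_{\y}\gets\mathrm{BRI}(\x(\y))$
\State Compute $L_{\y}$ from $f_{\y}$ by (M) with $\delta'=\delta/T$, and record $(\y,L_{\y}(\y))$
\State If $L_{\y}$ is constant, leave the loop; otherwise answer with its gradient
\EndIf
\EndFor
\State \Return $q_{\y}$ for the recorded $\y$ with the largest $L_{\y}(\y)$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:scheme}
With a scheme of ratio $c$, Algorithm~\ref{alg:main} makes $O(n\log(n/\epsilon))$ calls to an $\alpha$-BRI. With probability at least $1-\delta$, its output satisfies $\val(q_{\y})\ge(1-3\epsilon)\frac c\alpha\OPT$.
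\end{proposition}

\begin{proof}
With probability at least $1-\delta$ every use of (M) succeeds, and we assume this. Let $\y^*$ be the marginal vector of an optimal strategy $q^*$. Each $L_{\y}$ is nonnegative on $[0,1]^n$, and
\begin{align*}
L_{\y}(\y^*)=\E_{S\sim q^*}[L_{\y}(\one_S)]\ge\E_{S\sim q^*}[f_{\y}(S)]\ge\OPT.
\end{align*}
Consider the cube $Q=(1-2\epsilon)\y^*+2\epsilon\,[\frac1{2n},\frac1n]^n$. Since all singletons are independent, $[0,\frac1n]^n\subseteq\cP$, and so $Q\subseteq\cP_\epsilon$. Every $L_{\y}$ is at least $(1-2\epsilon)\OPT$ on $Q$.

If some $L_{\y}$ is constant, then $L_{\y}(\y)\ge\OPT$. Otherwise the method runs to its end. As $Q$ contains a ball of radius $r$, some $\z\in Q$ is cut off. Line 4 never cuts off a point of $Q$, so $L_{\y}(\y)>L_{\y}(\z)\ge(1-2\epsilon)\OPT$ for some recorded $\y$. In both cases the returned $\y$ has $L_{\y}(\y)\ge(1-2\epsilon)\OPT$. Applying (R), the guarantee of the oracle, and (M) in this order gives
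\[
\val(q_{\y})\ge\frac{G(\x(\y))}{\sigma}\ge\frac{F_{f_{\y}}(\x(\y))}{\alpha\sigma}\ge\frac{c\,L_{\y}(\y)}{\alpha(1+\epsilon)}\ge(1-3\epsilon)\frac c\alpha\OPT.\qedhere
\]
\end{proof}

\subsection{Majorants for monotone objectives}

We obtain (M) by averaging the functions $L_{f,R}$ over random sets $R$. The first lemma says that it is enough to control their mean. Proofs of the lemmas in this and later sections are in the appendix, unless they follow the statement.

\begin{lemma}\label{lem:sample}
Let $f$ be monotone, $\y\in\cP$, $\x\in[\tau,1]^n$ with $\tau>0$, and $0<c'\le1$. Suppose a random set $R$ satisfies $c'\E[L_{f,R}(\y)]\le F_f(\x)$. Let $L$ be the average of $O(k^2\tau^{-2}\epsilon^{-2}\log(2/\delta'))$ independent copies of $L_{f,R}$. Then $L$ is a majorant of $f$, and $c'L(\y)\le(1+\epsilon)F_f(\x)$ with probability at least $1-\delta'$.
\end{lemma}

The classical choice of $R$ gives $c'=1-1/e$, and the errors in Proposition~\ref{prop:scheme} would then take us below that value. We gain a small margin by giving extra weight to $R=\emptyset$.

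\begin{lemma}\label{lem:slack}
Let $\beta=1/(9nk^2)$. For every monotone $f$ and every $\y\in\cP$,
\begin{align*}
\int_0^1e^{s-1}\E_{R\sim s\y}[L_{f,R}(\y)]\,ds+\beta L_{f,\emptyset}(\y)\le(1+\beta)F_f(\y).
\end{align*}
\end{lemma}

\subsection{Theoretical bounds}

\begin{theorem}\label{thm:main}
For a monotone SBR game over any matroid, there is an algorithm that makes $O(n\log n)$ calls to an $\alpha$-BRI and runs in time polynomial in $n$ and $\log(1/\delta)$. With probability at least $1-\delta$, it returns a strategy $q$ with
\begin{align*}
\val(q)\ge\left(1-\frac1e+\frac1{72nk^2}\right)\frac{\OPT}{\alpha}.
\end{align*}
\end{theorem}

\begin{proof}
Take $\sigma=1$ and $\x(\y)=\y$, and let $q_{\y}$ be swap rounding of $\y$. Then (R) holds. The weights on the left side of Lemma~\ref{lem:slack} have total $1-1/e+\beta$. After normalization they define a random set $R$, which is easy to sample and satisfies $c\E[L_{f,R}(\y)]\le F_f(\y)$ for
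\begin{align*}
c=\frac{1-1/e+\beta}{1+\beta}=1-\frac1e+\frac{\beta}{e(1+\beta)}\ge1-\frac1e+\frac\beta4.
\end{align*}
Lemma~\ref{lem:sample} with $\tau=\epsilon/n$ gives (M). Now apply Proposition~\ref{prop:scheme} with $\epsilon=\beta/24$. Since $c\le1$, we get $(1-3\epsilon)c\ge c-\beta/8\ge1-1/e+\beta/8$.
\end{proof}

The margin also absorbs the failure probability. Run the algorithm with $\delta=1/(72nk^2)$ and draw one set $S$ from its output. Taking the expectation over all random choices, $\E[f(S)]\ge(1-1/e)\OPT/\alpha$ for every $f\in\cF$.

\section{Improving the approximation ratio}

Under a cardinality constraint we can do better by querying the oracle at a point other than the marginals that we play. For $t>0$, let $\x(\y)=\one-e^{-t\y}$, taken coordinatewise. Let $q_{\y}$ be the distribution of the set of items seen in $k$ independent draws. Each draw gives item $j$ with probability $y_j/k$, and gives nothing with the remaining probability.

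A set $R\sim\x(\y)$ is the result of a Poisson($kt$) number of such draws. With probability $e^{-kt}$ there is no draw at all, a waste that $q_{\y}$ avoids. As a result, $q_{\y}$ is worth $1/t$ times as much as $R$ whenever $1-e^{-kt}\le t$, that is, whenever $t\ge t_k$.

\begin{lemma}\label{lem:round}
If $t>0$ and $t\ge t_k$, then $F_f(\one-e^{-t\y})\le t\E_{S\sim q_{\y}}[f(S)]$ for every monotone $f$ and every $\y\in\cP$.
\end{lemma}

\begin{proof}
Let $D_i$ be the set of items seen in $i$ draws and let $\varphi(i)=\E[f(D_i)]$. Then $\varphi(0)=0$, and
\begin{align*}
\varphi(i+1)-\varphi(i)=\sum_j\frac{y_j}k\E[f(j\mid D_i)]
\end{align*}
is nonnegative and nonincreasing in $i$. Put $B=\varphi(k+1)-\varphi(k)$ and $A=\varphi(k)-kB$. By concavity, $A,B\ge0$ and $\varphi(i)\le A\,\ind{i\ge1}+Bi$ for all $i\ge0$.

Let $N$ be Poisson with mean $kt$. In $N$ draws, the numbers of occurrences of the items are independent Poisson variables with means $ty_j$. Hence
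\[
F_f(\one-e^{-t\y})=\E[\varphi(N)]\le A(1-e^{-kt})+Bkt\le t(A+kB)=t\,\varphi(k).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:card}
For a monotone SBR game with the constraint $|S|\le k$, there is an algorithm that makes $O(n\log(n/\epsilon))$ calls to an $\alpha$-BRI and runs in time polynomial in $n$, $1/\epsilon$ and $\log(1/\delta)$. With probability at least $1-\delta$, it returns a strategy $q$ with $\val(q)\ge(1-\epsilon)\rho_k\OPT/\alpha$.
\end{theorem}

\begin{proof}
Choose $t\in[t_k+\epsilon/2,\,t_k+\epsilon]$ by bisection, noting that $t_1=0$. Lemma~\ref{lem:round} gives (R) with $\sigma=t$.

For (M), let $\psi(s)=F_f(\one-e^{-s\y})$. By \eqref{eq:mean}, a set $R\sim\one-e^{-s\y}$ satisfies $\E[L_{f,R}(\y)]=\psi(s)+\psi'(s)$. Draw $s\in[0,t]$ with density $e^s/(e^t-1)$, and then draw $R$ in this way. As $\psi(0)=0$,
\begin{align*}
\E[L_{f,R}(\y)]=\frac1{e^t-1}\int_0^t\big(e^s\psi(s)\big)'\,ds=\frac{F_f(\x(\y))}{1-e^{-t}}.
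\end{align*}
Every coordinate of $\x(\y)$ is at least $\epsilon^2/(4n)$. So Lemma~\ref{lem:sample} gives (M) with $c\sigma=1-e^{-t}$.

The function $(1-e^{-t})/t=\int_0^1e^{-tu}du$ has derivative at least $-1/2$. Therefore $c\ge\rho_k-\epsilon/2\ge(1-\epsilon)\rho_k$. Proposition~\ref{prop:scheme} gives the ratio $(1-4\epsilon)\rho_k/\alpha$, and we rescale $\epsilon$.
\end{proof}

\section{Removing monotonicity}

Let $\gamma=2\sqrt3-3$. The concave closure $f^+(\y)$ is the largest value of $\E[f(S)]$ over distributions with marginals $\y$. By linear programming duality, it is also the least value of $L(\y)$ over majorants $L$ of $f$. We use the following results, specialized to multilinear extensions.

\begin{fact}[\citealp{aggarwaldu2026}]\label{fact:ad}
The following hold for all nonnegative submodular $f$ and all $\y\in[0,1]^n$.
\begin{enumerate}
\item[(i)] There is a map $h$, independent of $f$, with $\bm0\le h(\y)\le\y$ and $F_f(h(\y))\ge\gamma f^+(\y)$.
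\item[(ii)] Let $b_0=217763/250000$ and $\gamma_0=(1+b_0+\frac1{4b_0})^{-1}>0.46337$. Let $h_0$ act on each coordinate by $h_0(u)=1-e^{-u}$ for $u\le1-b_0$ and $h_0(u)=u/(b_0+u)$ otherwise. There is a vector $\w=\w(f,\y)$ such that
\begin{align*}
F_f(\z)\le F_f(h_0(\y))/\gamma_0+\langle\w,\z-\y\rangle\qquad\text{for all }\z\in[0,1]^n.
\end{align*}
This vector has an unbiased estimator, computed in polynomial time from at most one unbiased stochastic gradient of $F_f$. The estimator is bounded by a polynomial in $n$ times the bound on that gradient.
\end{enumerate}
\end{fact}

\begin{theorem}\label{thm:nonmon}
For an SBR game with nonnegative objectives over any matroid, $O(n\log(n/\epsilon))$ calls to an $\alpha$-BRI suffice to find a strategy $q$ with $\val(q)\ge(1-\epsilon)\gamma\OPT/\alpha$. A strategy with $\val(q)\ge0.4633\,\OPT/\alpha$ can be found with probability at least $1-\delta$ in time polynomial in $n$ and $\log(1/\delta)$.
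\end{theorem}

\begin{proof}
For the first claim, take $\sigma=1$ and $\x(\y)=h(\y)$. This point lies in $\cP$ because $\cP$ is down-closed, and swap rounding of it gives (R). For (M), evaluate $f$ on all sets and solve the linear program for a majorant with $L(\y)=f^+(\y)$. By Fact~\ref{fact:ad}(i) this is a scheme of ratio $\gamma$. Apply Proposition~\ref{prop:scheme} and rescale $\epsilon$.

For the second claim, use $\x(\y)=h_0(\y)\le\y$ instead. Lemma~\ref{lem:nonmon} below gives (M), and we apply Proposition~\ref{prop:scheme} with $\epsilon=10^{-5}$.
\end{proof}

\begin{lemma}\label{lem:nonmon}
For nonnegative submodular objectives, (M) holds with $\x(\y)=h_0(\y)$, $\sigma=1$ and $c=\gamma_0$. The procedure takes time polynomial in $n$, $1/\epsilon$ and $\log(1/\delta')$.
\end{lemma}

\section{Optimality of the ratios}

We now show that the preceding ratios are the best possible. The algorithm may even be given a complete description of each function that the oracle returns.

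\begin{theorem}\label{thm:lower}
Let $\alpha\ge1$ and $\eta\in(0,1)$. Consider any randomized algorithm that learns about $\cF$ only through an $\alpha$-BRI, with no limit on its computation or its number of calls. Let $q$ be its output.
\begin{enumerate}
\item[(a)] For every $k\ge1$, there are a monotone game with the constraint $|S|\le k$ and an $\alpha$-BRI for it such that $\val(q)\le(\rho_k/\alpha+\eta)\OPT$ with probability at least $1-\eta$.
\item[(b)] There are a game with nonnegative objectives and a cardinality constraint, and an $\alpha$-BRI for it, such that $\val(q)\le(\gamma/\alpha+\eta)\OPT$ with probability at least $1-\eta$.
\end{enumerate}
\end{theorem}

Since $\rho_k\to1-1/e$, part (a) also shows that the constant in Theorem~\ref{thm:main} is optimal.

\subsection{Hiding an objective}

The idea is to add an objective that the oracle never needs to return. Against every independent distribution, some visible objective is at least as good a response. The hidden objective rewards a secret set of items, which an optimal strategy uses and the algorithm cannot find. Throughout this section $\xi=\eta/6$.

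\begin{lemma}\label{lem:hide}
Consider the constraint $|S|\le k$ and a number $c\le1$. Let $\cV$ be a finite family of objectives and $g$ a further objective. Let $O\subseteq X$ be a random set with $\Pr[j\in O]\le\xi^2$ for all $j$. Suppose that
\begin{enumerate}
\item[(i)] $\min_{f\in\cV}F_f(\x)\le F_g(\x)$ for all $\x\in[0,1]^n$;
\item[(ii)] $g(S)\le c+\xi$ whenever $|S|\le k$;
\item[(iii)] for each outcome of $O$, some mixed strategy has $\E[f(S)]\ge1-\xi$ for all $f\in\cV$ and $\E|S\cap O|\ge(1-\xi)k$.
\end{enumerate}
Put $g_O(S)=g(S)/\alpha+|S\cap O|/k$. For every algorithm there are an outcome $O$ and an $\alpha$-BRI for the game $\cV\cup\{g_O\}$ such that $\val(q)\le(c/\alpha+\eta)\OPT$ with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
Let the oracle return a minimizer of $F_f(\x)$ over $f\in\cV$, breaking ties by a fixed rule. By (i), this minimum is at most $F_g(\x)\le\alpha F_{g_O}(\x)$. So the same oracle is a valid $\alpha$-BRI for every $O$, and the output $q$ is independent of $O$.

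It follows that $\E_{S\sim q}|S\cap O|/k$ has expectation at most $\xi^2$. By Markov's inequality, it exceeds $\xi$ with probability at most $\xi$. The same bound therefore holds for some fixed $O$, over the algorithm's randomness alone. When it does not exceed $\xi$, condition (ii) gives
\begin{align*}
\val(q)\le\E_{S\sim q}[g_O(S)]\le c/\alpha+2\xi.
\end{align*}
By (iii), $\OPT\ge1-\xi$. Finally, $(c/\alpha+2\xi)/(1-\xi)\le c/\alpha+6\xi$.
\end{proof}

\subsection{Monotone objectives}

The hidden objective has the shape of the bound $A\,\ind{i\ge1}+Bi$ in Lemma~\ref{lem:round}. Its coefficients come from a tangency at $t_k$.

\begin{lemma}\label{lem:tangent}
For every $k\ge1$ there are $a\ge0$ and $b>0$ with $a+b=\rho_k$ such that
\begin{align*}
a(1-e^{-ks})+bs\ge1-e^{-s}\qquad\text{for all }s\ge0.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Choose integers $d\ge1/(b\xi)$, $m\ge d/\xi$ and $N\ge m/\xi^2$. Let $X$ consist of disjoint groups $X_1,\dots,X_k$ of $N$ items each. The family $\cV$ contains the function $f_A(S)=\ind{S\cap A\ne\emptyset}$ for every set $A$ obtained by deleting $d$ items from one group. Let
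\begin{align*}
g(S)=a\,\ind{S\ne\emptyset}+(b+\xi)\frac{|S|}k.
\end{align*}
The set $O$ is the union of uniformly random sets $O_i\subseteq X_i$ of size $m$. All these objectives, and $g_O$, are monotone and submodular. We check Lemma~\ref{lem:hide} with $c=\rho_k$.

Condition (ii) holds because $a+b=\rho_k$. For (iii), play one uniformly random item from each $O_i$. This set lies in $O$, and it meets each $A$ with probability at least $1-d/m\ge1-\xi$.

For (i), fix $\x$ and put $s=\frac1k\sum_jx_j$. Then
\begin{align*}
F_g(\x)\ge a(1-e^{-ks})+(b+\xi)s.
\end{align*}
If $s\ge1/b$, this is at least $1$, which is at least every $F_{f_A}(\x)$. So assume $s<1/b$. Pick a group whose coordinates sum to at most $s$, and form $A$ by deleting its $d$ largest coordinates. Then $x_j\le s/d$ for all $j\in A$. We have $0\le e^{-u}-(1-u)\le u^2/2$ for $u\in[0,1]$. Also, two products of numbers in $[0,1]$ differ by at most the sum of the differences of their factors. Hence
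\begin{align*}
F_{f_A}(\x)=1-\prod_{j\in A}(1-x_j)\le1-e^{-s}+\frac12\sum_{j\in A}x_j^2\le1-e^{-s}+\frac{s^2}{2d}\le1-e^{-s}+\xi s.
\end{align*}
By Lemma~\ref{lem:tangent}, this is at most $F_g(\x)$.
\end{proof}

For fixed $k$, this barrier comes entirely from the restriction to independent distributions. With best responses to arbitrary mixed strategies, the game is a linear program with $n^{O(k)}$ variables and a separation oracle, so it can be solved exactly.

\subsection{Non-monotone objectives}

Here the hidden objective can be affine. The constant $\gamma$ arises from the next inequality.

\begin{lemma}\label{lem:three}
For all $s\ge0$ and $u,p\in[0,1]$,
\begin{align*}
\min\{s(1-u),\ u(1-p^2),\ 2p(1-p)\}\le\gamma\,\frac{2+s}3.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Choose integers $\ell\ge4/\xi$, $K\ge2\ell/\xi$ and $N\ge K/\xi^2$, and set $k=K+\ell$. The ground set consists of disjoint groups $A_1,\dots,A_\ell$ of $N$ items each, together with items $v_1,\dots,v_\ell,v_+,v_-$. Let $A=\bigcup_iA_i$. The family $\cV$ contains, for $1\le i\le\ell$,
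\begin{align*}
f_i(S)&=\ell\,\frac{|S\cap A_i|}K\,\ind{v_i\notin S},&
\tilde f_i(S)&=\left(\frac{|S\cap A_i|}K+\ind{v_i\in S}\right)\ind{\{v_+,v_-\}\not\subseteq S},\\
f_+(S)&=2\,\ind{v_+\in S,\ v_-\notin S},&
f_-(S)&=2\,\ind{v_-\in S,\ v_+\notin S}.
\end{align*}
Each is a nonnegative combination of functions $\ind{j\in S}\,\ind{B\not\subseteq S}$ with $j\notin B$. Such a function is submodular, since its multilinear extension $x_j(1-\prod_{j'\in B}x_{j'})$ has nonpositive second derivatives. Let
\begin{align*}
g(S)=\frac{2\gamma}3+\left(\frac\gamma3+\frac1\ell\right)\frac{|S\cap A|}K.
\end{align*}
The set $O$ is the union of uniformly random sets $O_i\subseteq A_i$ of size $K$. We check Lemma~\ref{lem:hide} with $c=\gamma$.

For (ii), $|S|\le k$ implies $|S\cap A|/K\le1+\xi/2$, so $g(S)\le\gamma+\xi/4+\xi/2$. For (iii), choose $i$ uniformly. Play $O_i$, all $v_{i'}$ with $i'\ne i$, and a uniformly random one of $v_+,v_-$. This set has $k$ items, of which $K\ge(1-\xi)k$ lie in $O$. Every function in $\cV$ has expectation exactly $1$.

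For (i), fix $\x$ and put $s=\frac1K\sum_{j\in A}x_j$. Pick $i$ with $\frac1K\sum_{j\in A_i}x_j\le s/\ell$. Write $u=x_{v_i}$ and $p=\sqrt{x_{v_+}x_{v_-}}$. Then
\begin{align*}
F_{f_i}(\x)\le s(1-u),\qquad F_{\tilde f_i}(\x)\le u(1-p^2)+s/\ell.
\end{align*}
A minimum is at most a geometric mean, so by Cauchy--Schwarz,
\begin{align*}
\min\{F_{f_+}(\x),F_{f_-}(\x)\}\le2p\sqrt{(1-x_{v_+})(1-x_{v_-})}\le2p(1-p).
\end{align*}
Lemma~\ref{lem:three} now gives $\min_{f\in\cV}F_f(\x)\le\gamma(2+s)/3+s/\ell=F_g(\x)$.
\end{proof}

Finally, the number of oracle calls in our algorithms cannot be reduced by more than a logarithmic factor. The proof is in the appendix.

\begin{proposition}\label{prop:calls}
Fix $c\in(0,1)$ and let $n$ be large. An algorithm that finds $q$ with $\val(q)\ge c\,\OPT$ with probability at least $1/2$ needs more than $cn/72$ calls to an exact BRI in the worst case. This holds even for $k=1$ and linear objectives.
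\end{proposition}

\section{Applications}

\textbf{Network security games: } The items are the edges of a graph, and the defender has a budget of $k$. A path $P$ to a target of value $\pi$ gives the objective $f_P(S)=\pi\,\ind{S\cap P\ne\emptyset}$. As \citet{wilder2018} observed, an exact BRI is obtained from shortest paths with edge weights $-\ln(1-x_j)$. Theorems~\ref{thm:main} and~\ref{thm:card} raise his guarantee to $1-1/e$ and to $(1-\epsilon)\rho_k$, respectively. The running time no longer depends on the target values.

\textbf{Attackers with a deadline: } Suppose each edge also has a travel time, and the attacker must arrive by a deadline. The exact BRI is now a restricted shortest path problem, which is NP-hard, so EQUATOR does not apply. That problem has a fully polynomial approximation scheme \citep{hassin1992,lorenz2001}. A path of weight $u$ is intercepted with probability $1-e^{-u}$, and $1-e^{-(1+\epsilon)u}\le(1+\epsilon)(1-e^{-u})$. Running the scheme for each target therefore gives a $(1+\epsilon)$-BRI. Theorem~\ref{thm:card} then gives the ratio $(1-2\epsilon)\rho_k$ in polynomial time.

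\textbf{Robust coverage and budget allocation: } When the weights of a coverage function range over a polytope, the BRI is a linear program. \citet{wilder2018} obtains $(1-1/e)\OPT-\epsilon$ here in pseudopolynomial time by using his stronger oracle. Theorem~\ref{thm:main} gives $(1-1/e)\OPT$ in time polynomial in the number of actions and the size of that program.

\section*{Discussion and conclusion}

An $\alpha$-approximate best response oracle for independent distributions is worth exactly $(1-1/e)/\alpha$ in monotone games over matroids. It is worth $\rho_k/\alpha$ under a budget of $k$ items, and $(2\sqrt3-3)/\alpha$ without monotonicity.

Two finer points are not settled here. For general matroids of a fixed rank $k$, we know only that the optimal monotone ratio for $\alpha=1$ lies between $1-1/e$ and $\rho_k$, an interval of length $O(e^{-k})$. In the non-monotone case, our polynomial-time ratio is below the optimum by less than $0.001$. Any version of Fact~\ref{fact:ad}(ii) with coefficient $\gamma$ would close this gap by the same argument. Our impossibility results also concern only the oracle model, so explicit games such as network security games may admit better ratios.

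\appendix
\section{Appendix: Omitted proofs}

We begin with the lemmas used by the algorithms.

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
An average of majorants is a majorant. Since $\sum_jy_j\le k$, we have $0\le L_{f,R}(\y)\le(k+1)f(X)$. Monotonicity and concavity along $\one$ give $F_f(\x)\ge F_f(\tau\one)\ge\tau f(X)$. So the samples lie between $0$ and $(k+1)F_f(\x)/\tau$. By Hoeffding's inequality, with probability at least $1-\delta'$ their average exceeds its mean by at most $\epsilon F_f(\x)$. Multiplying by $c'\le1$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slack}]
Put $\phi(s)=F_f(s\y)$ and $W=\sum_jy_j^2f(j)$. By \eqref{eq:mean},
\begin{align*}
\E_{R\sim s\y}[L_{f,R}(\y)]=\phi(s)+\phi'(s)-s\sum_jy_j^2\,\partial_jF_f(s\y).
\end{align*}
The derivative $\partial_jF_f(s\y)$ is the expectation of $f(j\mid R\setminus\{j\})\ge0$. The set $R\setminus\{j\}$ is empty with probability at least $1-sk$. Hence $\partial_jF_f(s\y)\ge\max\{0,1-sk\}f(j)$. Also $\int_0^1e^{s-1}(\phi+\phi')\,ds=F_f(\y)$, because $\phi(0)=0$. Therefore
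\begin{align}\label{eq:first}
\int_0^1e^{s-1}\E_{R\sim s\y}[L_{f,R}(\y)]\,ds\le F_f(\y)-\frac We\int_0^{1/k}s(1-sk)\,ds=F_f(\y)-\frac W{6ek^2}.
\end{align}

Next, every nonempty set $S$ satisfies
\begin{align*}
f(S)\ge\max_{j\in S}f(j)\ge\sum_{j\in S}f(j)-\sum_{\{i,j\}\subseteq S,\ i\ne j}\min\{f(i),f(j)\},
\end{align*}
where the last sum is over unordered pairs. The outer inequality also holds for $S=\emptyset$. Take the expectation over $S\sim\y$ and use $y_iy_j\min\{f(i),f(j)\}\le\frac12\big(y_i^2f(i)+y_j^2f(j)\big)$. This gives
\begin{align}\label{eq:second}
L_{f,\emptyset}(\y)=\sum_jy_jf(j)\le F_f(\y)+\frac n2W.
\end{align}
Add $\beta$ times \eqref{eq:second} to \eqref{eq:first}. The resulting coefficient of $W$ is $\frac1{18k^2}-\frac1{6ek^2}<0$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nonmon}]
Let $\x=h_0(\y)$, $F=F_f$ and $\tau=\epsilon/(2n)$. Since $u/2\le h_0(u)\le0.54$, we have $\x\in[\tau,1-\tau]^n$.

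We first show that $f(S)\le F(\x)/\tau^2$ for every $S$, a standard estimate in the style of \citet{feige2011}. Let $\x'$ agree with $\x$ on $S$ and vanish elsewhere. Then $\x'=\tau\one_S+(1-\tau)\z$ for some $\z$ with $\bm0\le\z\le\one_S$. Likewise $\x=\tau\x'+(1-\tau)\z'$ for some $\z'$ with $\x'\le\z'\le\one$. Nonnegativity and concavity along these two segments give $F(\x)\ge\tau F(\x')\ge\tau^2f(S)$.

At any point $\z$, drawing $R\sim\z$ gives the unbiased stochastic gradient with entries $f(R\cup\{j\})-f(R\setminus\{j\})$. These entries are at most $F(\x)/\tau^2$ in absolute value. Put $\zeta=\epsilon/6$. By Hoeffding's inequality, polynomially many samples give estimates $\hat F$ and $\hat{\w}$ such that, with probability at least $1-\delta'$,
\begin{align*}
|\hat F-F(\x)|\le\zeta F(\x),\qquad\|\hat{\w}-\w\|_1\le\zeta F(\x).
\end{align*}
Return $L(\z)=(1+4\zeta)\hat F/\gamma_0+\langle\hat{\w},\z-\y\rangle$. Since $(1+4\zeta)(1-\zeta)\ge1+2\zeta$ and $\gamma_0\le1$, every $\z\in[0,1]^n$ satisfies
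\begin{align*}
L(\z)\ge F(\x)/\gamma_0+\langle\w,\z-\y\rangle\ge F(\z),
\end{align*}
where the last step is Fact~\ref{fact:ad}(ii). So $L$ is a majorant. Finally, $\gamma_0L(\y)\le(1+4\zeta)(1+\zeta)F(\x)\le(1+\epsilon)F(\x)$.
\end{proof}

We turn to the statements used for the impossibility results.

\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
For $k=1$ take $a=0$ and $b=1$. For $k\ge2$, write $t=t_k>0$, $\rho=\rho_k$ and $\kappa=ke^{-kt}$. The equation $t=1-e^{-kt}$ gives $\kappa=kt/(e^{kt}-1)$. The function $u/(e^u-1)$ is strictly decreasing and less than $1$ for $u>0$, so
\begin{align*}
\kappa<\frac t{e^t-1}=\frac{e^{-t}}\rho<1.
\end{align*}
Hence the numbers
\begin{align*}
a=\frac{\rho-e^{-t}}{1-\kappa},\qquad b=\frac{e^{-t}-\kappa\rho}{1-\kappa}
\end{align*}
are positive. They satisfy $a+b=\rho$ and $a\kappa+b=e^{-t}$.

Let $D(s)=a(1-e^{-ks})+bs-(1-e^{-s})$. These two identities give $D(0)=D(t)=D'(t)=0$. Two applications of Rolle's theorem give $s_1\in(0,t)$ with $D''(s_1)=0$. The function $e^sD''(s)=1-ak^2e^{-(k-1)s}$ is increasing, so $D$ is concave on $[0,s_1]$ and convex on $[s_1,\infty)$. On the convex part, $D\ge0$ because $D(t)=D'(t)=0$. On the concave part, $D\ge0$ because it is nonnegative at both endpoints.
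\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Let $\mu$ be the minimum, and assume $\mu>0$. Since $\mu\le1/2$, we can write $\mu=2r(1-r)$ with $0<r\le1/2$. The third term gives $p\ge r$. The second then gives $u\ge\mu/(1-r^2)=2r/(1+r)$, so $1-u\le(1-r)/(1+r)$. The first then gives $s\ge2r(1+r)$. Using $\gamma/3=2/\sqrt3-1$,
\[
\gamma\,\frac{2+s}3-\mu\ge\frac\gamma3(2+2r+2r^2)-2r(1-r)=\frac4{\sqrt3}\left(r-\frac{\sqrt3-1}2\right)^2\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:calls}]
Let $\theta=c/9$, and let $U$ contain each item independently with probability $\theta$. The objectives are $\ind{j\in S}$ for $j\in U$, so $\OPT=1/|U|$. With probability $1-o(1)$ we have $1\le|U|\le2\theta n$.

To answer a query $\x$, the oracle scans the items in increasing order of $x_j$, breaking ties by index, until it meets a member of $U$. We reveal the membership of every scanned item to the algorithm. Each call reveals at most $1/\theta$ new items in expectation. So after at most $cn/72=\theta n/8$ calls, Markov's inequality shows that at least $n/2$ items are unrevealed with probability at least $3/4$.

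In that event, the output $q$ plays at least $n/4$ of the unrevealed items with probability at most $4/n$ each. These items still belong to $U$ independently with probability $\theta$, so one of them does with probability $1-o(1)$. Thus, with probability at least $3/4-o(1)$,
\begin{align*}
\val(q)\le4/n\le8\theta\,\OPT<c\,\OPT.
\end{align*}
For some fixed nonempty $U$, the algorithm therefore succeeds with probability less than $1/2$.
\end{proof}

\end{document}
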